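\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Invariance principle for arbitrary additive functionals]{Invariance principle for arbitrary additive functionals of Markov chains and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study additive functionals of Markov chains that converge to a Markov process, without assuming convergence of the functionals or of their characteristics. If the chains satisfy a truncated local limit theorem, then every non-negative functional with uniformly small summands has asymptotically the same law as the corresponding integral functional of the limit process. For a lattice random walk, zero mean and finite variance suffice, and the approximation is uniform in the functional, the starting point and the time horizon. In dimensions one and two the summands need not be small. For signed and time-dependent functionals of a random walk we construct an accompanying It\^o functional with explicit coefficients.
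\end{abstract}
\maketitle

\section{Introduction}

Suppose that Markov chains $X_n$, with time suitably rescaled, converge to a Markov process $X$, and that an additive functional $\phi_n$ of each chain is given. One wants to know to what extent the limit behavior of $\phi_n$ is determined by $X$. Kartashov and Kulik \cite{KK} approached this question by extending Dynkin's theorem on $W$-functionals \cite{Dyn} to varying processes. They assume that $X_n$ and $X$ admit a coupling with certain Markov properties, and that the characteristics (expectations) of $\phi_n$ converge uniformly to the characteristic of a $W$-functional of $X$. For transient chains they derive the latter assumption from a local limit theorem, a moment condition, and a lower bound on the dimension of the measures that generate $\phi_n$.

Theorems of this kind concern regular functionals, whose limit is a function of the path of $X$. From dimension two on, there are many others. A functional carried by a large number of small sets may have a limit that involves additional randomness and cannot be found from expectations; see \cite{BDM} for the Brownian case.

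We show that an invariance principle holds with no regularity of the functional at all. Consider, for instance, a random walk $S$ on $\Z^d$ whose steps generate $\Z^d$ and have zero mean and finite variance. Let $B$ be the Brownian motion with the same covariance, and let $x^*$ denote the lattice point nearest to $x$. Then, in every dimension,
\begin{equation}\label{11}
\lim_{\delta\to0}\ \sup_{V:\Z^d\to[0,\delta]}\ \sup_{x\in\Z^d}\ \sup_{n\le\infty}
\Bigl|E_x\exp\Bigl(-\sum_{k\le n}V(S_k)\Bigr)-E_x\exp\Bigl(-\int_0^nV(B_t^*)\,dt\Bigr)\Bigr|=0 .
\end{equation}
In the plane the bound on $V$ can be dropped as $n\to\infty$. In particular, the probability of hitting a set by time $n$ is asymptotically independent of the walk, given its covariance, uniformly over \emph{all} sets. These facts follow from a theorem on general Markov chains. A second method covers signed functionals $\sum_kF_n(k,S_k,S_{k+1})$, which we approximate in law by explicit It\^o functionals. In both cases the functional of the chain converges if and only if its continuous counterpart does, and the limits are the same.

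For the classical theory of functionals of random walks we refer to the monographs \cite{SS,BI}. In dimension one, local times converge uniformly \cite{Bor}, which controls large classes of functionals at once. In higher dimensions, the closest result known to us is that of Bass and Khoshnevisan \cite{BK}. They obtain a simultaneous pathwise approximation, which is a stronger mode than ours, but they require higher moments and a family of measures subject to dimension and entropy bounds. Noda \cite{No} treats varying spaces under convergence of heat kernels and a uniform decay condition on potentials. For the recent theory of functionals of one process see \cite{OTU,Xu}. The results on arbitrary sets that we know of are less precise than \eqref{11}: comparable Green functions give hitting probabilities that agree up to constant factors \cite{BPP}, and all centered walks with finite variance have the same recurrent sets \cite{U1}. For signed functionals, Jacod's theorem \cite[Section IX.7]{JS} produces limits of the same form as our It\^o functionals, but it assumes that the drift and the brackets converge.

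Several of our tools are familiar. Truncated local limit theorems were used in this subject by Kulik \cite{Ku}. Lemma \ref{l2} contains an argument of Khas'minskii's type. The proof of Theorem \ref{t3} is a Lindeberg--Trotter replacement, and the smoothing in Section 6 is the device known from the work of Meyer, Gordin and Kurtz.

The paper is organized as follows. Section 2 introduces the assumption on the chains and verifies it for random walks and Euler schemes. The main theorem is proved in Section 3. In Section 4 we deduce \eqref{11} and the planar result. Sections 5 and 6 treat signed functionals, first under conditions on one step and then under a single condition on block sums.

\section{Local approximation}

Let $\Xf$ be a Polish space, and let $X$ be a homogeneous Markov process in $\Xf$ with c\`adl\`ag paths and transition kernels $Q_t$. Let $\{X_n(k/n),\,k\in\Z_+\}$ be a homogeneous Markov chain in $\Xf$ with kernel $P_n$, and put $X_n(t)=X_n([nt]/n)$. The index in $P_x,E_x$ indicates the starting point.

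\begin{dfn}\label{d1}
The sequence $\{X_n\}$ provides \emph{local approximation} for $X$ if for every $\eps>0$ and $T\in\N$ there is $k_0\in\N$ with the following property. For all large $n$ and every $x\in\Xf$ there exist a stopping time $\sigma$ of $X_n$, with values in $n^{-1}\Z_+\cup\{\infty\}$, and a probability measure $\kappa$ on $[1,\infty)$, such that

(i) $P_x(\sigma<T)\le\eps$;

(ii) for all $t\in[k_0/n,T)$ and all Borel sets $A$,
$$
\bigl|P_x(X_n(t)\in A,\ \sigma>t)-Q_t(x,A)\bigr|\le\eps\int Q_{ut}(x,A)\,\kappa(du).
$$
\end{dfn}

The time $\sigma$ allows us to discard atypical paths. The later times $ut$ allow the error to have heavier tails than $Q_t(x,\cdot)$.

\begin{ex}\label{e1}
Let $S_k=S_0+\xi_1+\dots+\xi_k$ be a random walk on $\Z^d$ whose step $\xi$ has zero mean and a finite covariance matrix $\Lambda$. Assume that it is \emph{strongly aperiodic}: the function $\chi(\theta)=Ee^{i\theta\cdot\xi}$ satisfies $|\chi(\theta)|<1$ for $\theta\notin2\pi\Z^d$. Let $B$ be the Brownian motion with covariance $\Lambda$, and let $p_t$ be the density of $B_t-B_0$. For $x\in\R^d$ define $x^*\in\Z^d$ by $x-x^*\in[-\frac12,\frac12)^d$.

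We realize the walk as a chain in $\R^d$. Put $Z_0=x$, $S_0=x^*$ and $Z_k=S_k+U_k$ for $k\ge1$, where the $U_k$ are uniform in $[-\frac12,\frac12)^d$ and independent of each other and of $S$. Let us show that $X_n(t)=n^{-1/2}Z_{[nt]}$ provides local approximation for $B$. By Brownian scaling it is enough to check (i) and (ii) for $n=1$, $T=\infty$. The constants $C$ below depend only on the law of $\xi$.

Put $q_k(z)=P(S_k-S_0=z)$. The local limit theorem \cite[P7.9]{Sp} states that $\sup_z|q_k(z)-p_k(z)|=o(k^{-d/2})$. In particular $q_k\le Ck^{-d/2}$. Fix $\eta>0$, choose $R\ge2$ with $E(|\xi|^2-R)^+\le\eta$, and let
$$
\sigma=\min\{i\ge1:\ |\xi_i|^2>i+R\},\qquad \tilde q_k(z)=P(S_k-S_0=z,\ \sigma>k).
$$
Then $P(\sigma<\infty)\le\sum_iP(|\xi|^2>i+R)\le\eta$. Conditioning on the large step, we get for $k\ge2$
\begin{equation}\label{21}
0\le q_k(z)-\tilde q_k(z)\le\sum_{i\le k}P(|\xi|^2>i+R)\,\sup q_{k-1}\le C\eta k^{-d/2}.
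\end{equation}

Now let $k\ge R$. On $\{\sigma>k\}$ the first $k$ steps satisfy $|\xi_i|^2\le2k$. Since $E\xi=0$, we have $|E[\xi;\,|\xi|^2\le2k]|\le Ck^{-1/2}$. Hence, for a unit vector $e$,
$$
E\bigl[\exp(e\cdot\xi/\sqrt k);\ |\xi|^2\le2k\bigr]\le1+C/k .
$$
Let $z\ne0$ and $e=z/|z|$, and split the $k$ steps into two halves. If $S_k-S_0=z$, then the sum over one half has $e$-component at least $|z|/2$. We apply the exponential Chebyshev inequality to that half and the bound $Ck^{-d/2}$ to the other. This gives
\begin{equation}\label{22}
\tilde q_k(z)\le Ck^{-d/2}\exp\bigl(-|z|/(2\sqrt k)\bigr),
\end{equation}
which also holds for $z=0$.

Under $P_x$, the measure $P_x(Z_{[t]}\in dy,\ \sigma>t)$ has density $\tilde q_{[t]}(y^*-x^*)$ for $t\ge1$. Put $r=|y-x|/\sqrt t$. By \eqref{21}, \eqref{22} and the local limit theorem, there is $k_0$ such that for $t\ge k_0$
$$
|\tilde q_{[t]}(y^*-x^*)-p_t(y-x)|\le Ct^{-d/2}\min(\eta,e^{-r/2})\le C\sqrt\eta\;t^{-d/2}e^{-r/4}.
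$$
On the other hand, integration over $1+r^2\le u\le2(1+r^2)$ shows that
$$
\int_1^\infty p_{ut}(y-x)\,u^{-2}du\ge C^{-1}t^{-d/2}(1+r^2)^{-d/2-1}.
$$
So (ii) holds with $\eps=C\sqrt\eta$ and $\kappa(du)=u^{-2}du$.

The same proof, without the variables $U_k$, applies to centered walks in $\R^d$ whose step has finite variance and a bounded density. One uses the local limit theorem for densities.
\end{ex}

\begin{ex}\label{e2}
Let $X$ be a uniformly elliptic diffusion in $\R^d$ whose coefficients are smooth and bounded together with all their derivatives. Let $X_n$ be its Euler scheme with step $1/n$ and Gaussian increments. Gobet and Labart \cite{GL} proved that, at grid times $t\le T$, the transition densities satisfy
$$
|p^n_t(x,y)-p_t(x,y)|\le C_T\,n^{-1}t^{-(d+1)/2}e^{-c|x-y|^2/t}.
$$
On bounded time intervals one also has the classical estimates
$$
|\partial_tp_t(x,y)|\le Ct^{-d/2-1}e^{-c|x-y|^2/t},\qquad p_t(x,y)\ge C^{-1}t^{-d/2}e^{-c_1|x-y|^2/t}.
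$$
By the Chapman--Kolmogorov equation, $c_1$ may be taken independent of the interval. Thus (ii) holds with $\sigma=\infty$, with $\kappa$ the point mass at a large $u$, and with $\eps=C(n^{-1/2}+k_0^{-1})$.
\end{ex}

\section{Main theorem}

For Borel functions $V_n:\Xf\to[0,\infty)$ consider the functionals
$$
\phi_n(t)=\sum_{0\le k\le nt}V_n(X_n(k/n)),\qquad \psi_n(t)=n\int_0^tV_n(X(s))\,ds .
$$
Their limits may jump or become infinite. We therefore regard them as elements of the space $\Ab$ of non-decreasing right-continuous functions $A:[0,\infty)\to[0,\infty]$, with the metric
$$
\varrho(A,A')=\int_0^\infty|e^{-A(t)}-e^{-A'(t)}|\,e^{-t}dt .
$$
This space is compact by Helly's theorem. Convergence in it means convergence at the continuity points $t>0$ of the limit. If the limit is finite, continuous and vanishes at zero, the convergence is locally uniform. The half-line $[0,\infty]$ is given the metric $|e^{-a}-e^{-a'}|$, and $\DD$ denotes the Skorokhod space of paths in $\Xf$.

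Two sequences of random elements are called \emph{asymptotically equivalent} if the Prokhorov distance between their laws tends to zero.

\begin{thm}\label{t1}
Let $\{X_n\}$ provide local approximation for $X$. Assume that $X_n(0)$ has the same law as $X(0)$ and that $\{X_n\}$ is tight in $\DD$. Then for every sequence of Borel functions $V_n\ge0$ with
$$
\delta_n:=\sup_xV_n(x)\to0,
$$
the pairs $(X_n,\phi_n)$ and $(X,\psi_n)$ are asymptotically equivalent in $\DD\times\Ab$.
\end{thm}

\begin{rem}
The assumption $\delta_n\to0$ is condition 1 of \cite[Theorem 1]{KK}, and it is our only assumption on the functionals. All the $\psi_n$ are functionals of one process, so every limit theorem for such functionals now applies to the chains. One example is Dynkin's theorem: if the characteristics of $\psi_n$ converge uniformly to that of a $W$-functional $\phi$, then $(X_n,\phi_n)\Rightarrow(X,\phi)$. Another is the theory of \cite{BDM}.
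\end{rem}

\begin{proof}[Proof of Theorem \ref{t1}]
In this section $\|\cdot\|$ is the supremum norm. For $\alpha>0$, a bounded Borel function $W\ge0$, and $c=(1-e^{-\alpha/n})/\alpha$, define
\begin{align*}
H_\alpha^Wf(x)&=E_x\int_0^\infty e^{-\alpha t}f(X(t))\exp\Bigl(-\int_0^tW(X(s))\,ds\Bigr)dt,\\
G_\alpha^Wf(x)&=E_x\int_0^\infty e^{-\alpha t}f(X_n(t))\prod_{0\le k\le nt}\bigl(1+cW(X_n(k/n))\bigr)^{-1}dt .
\end{align*}
We omit $W$ when $W=0$, and we omit $\alpha$ when it is fixed. The Markov property gives the usual identity $H^Wf=H(f-WH^Wf)$. Summing the Neumann series, we see that on bounded Borel functions
$$
G^W=(L+W)^{-1},\qquad L=c^{-1}(I-e^{-\alpha/n}P_n).
$$
Since $L1=\alpha$, we have $G^W(\alpha+W)=1$. In particular $G^WW\le1$.

The first lemma compares $G^W$ with $H^W$, with a constant that does not depend on $W$.

\begin{lem}\label{l1}
Let $0\le g\le1$. Then
$$
\|\alpha G^Wg-\alpha H^Wg\|\le4\sup\bigl\{\|G\nu-H\nu\|:\ 0\le\nu\le\max(\alpha,\|W\|),\ H\nu\le1\bigr\}.
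$$
\end{lem}

\begin{proof}
Put $w=\alpha H^Wg$, $h=\alpha g-Ww$ and $e=(G-H)h$. Then $w=Hh$, so $w+e=Gh$. Consequently
$$
(L+W)(w+e)=h+Ww+We=\alpha g+We,
$$
that is, $\alpha G^Wg-w=e-G^W(We)$. As $G^WW\le1$, the norm of the right side is at most $2\|e\|$. It remains to note that $0\le w\le1$, $H(\alpha g)\le1$ and $H(Ww)=H(\alpha g)-w\le1$. Thus $h$ is the difference of two functions admitted in the supremum.
\end{proof}

The functions $\nu$ in Lemma \ref{l1} have potentials at most one, however large the characteristic of $\psi_n$ may be. The second lemma handles all such functions at once.

\begin{lem}\label{l2}
Let $\eps\le1/4$ and $e^{-\alpha T}\le\eps$, and take $k_0$ from Definition \ref{d1}. For all large $n$ and every bounded $\nu\ge0$ with $H\nu\le1$,
$$
\|G\nu-H\nu\|\le 2k_0\|\nu\|/n+8\eps .
$$
\end{lem}

\begin{proof}
For $u\ge1$ the resolvent identity gives
$$
H_{\alpha/u}\nu=H_\alpha\nu+(\alpha-\alpha/u)H_{\alpha/u}H_\alpha\nu\le1+(u-1)=u .
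$$
Hence
\begin{equation}\label{31}
\int_0^\infty e^{-\alpha t}Q_{ut}\nu\,dt=u^{-1}H_{\alpha/u}\nu\le1 .
\end{equation}
Fix $x$, take the corresponding $\sigma$, and put $I=\int_0^Te^{-\alpha t}E_x[\nu(X_n(t));\,\sigma>t]\,dt$. We compare $I$ with $H\nu(x)$ on three time intervals. The interval $[0,k_0/n)$ contributes at most $k_0\|\nu\|/n$ to the difference. The interval $[k_0/n,T)$ contributes at most $\eps$, by (ii) and \eqref{31}. The remaining part of $H\nu(x)$ equals $e^{-\alpha T}Q_TH\nu(x)\le\eps$. So
$$
|I-H\nu(x)|\le\beta:=k_0\|\nu\|/n+2\eps .
$$
By the strong Markov property of the chain and (i),
$$
0\le G\nu(x)-I=E_x\bigl[e^{-\alpha(\sigma\wedge T)}\,G\nu(X_n(\sigma\wedge T))\bigr]\le2\eps\|G\nu\| .
$$
Taking the supremum over $x$, we get $\|G\nu\|\le1+\beta+2\eps\|G\nu\|$. This norm is finite because $\nu$ is bounded, so it is at most $2(1+\beta)$. Therefore $\|G\nu-H\nu\|\le\beta+4\eps(1+\beta)\le2\beta+4\eps$.
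\end{proof}

Since $\eps$ is arbitrary, the two lemmas show that for all $\alpha>0$ and $\lambda\ge0$
\begin{equation}\label{32}
\sup_{\|g\|\le1}\bigl\|G_\alpha^{\lambda nV_n}g-H_\alpha^{\lambda nV_n}g\bigr\|\to0,\qquad n\to\infty .
\end{equation}

Both sequences in the theorem are tight. Pass to a subsequence along which $(X_n,\phi_n)\Rightarrow(Y,A)$ and $(X,\psi_n)\Rightarrow(Y',A')$. We have to show that the two limits have the same law.

Fix $j\in\N$, bounded continuous functions $h_1,\dots,h_j$, positive numbers $\alpha_1,\dots,\alpha_j$, and $\lambda_1\ge\dots\ge\lambda_j\ge\lambda_{j+1}=0$. For $s\in(0,\infty)^j$ put $t_i=s_1+\dots+s_i$ and
$$
M_s(Y,A)=\prod_{i=1}^jh_i(Y(t_i))\,e^{-(\lambda_i-\lambda_{i+1})A(t_i)},
$$
with the convention $0\cdot\infty=0$. By the Markov property,
\begin{equation}\label{33}
E\bigl[H_{\alpha_1}^{\lambda_1nV_n}h_1\cdots H_{\alpha_j}^{\lambda_jnV_n}h_j\bigr](X(0))
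=\int e^{-\sum\alpha_is_i}\,EM_s(X,\psi_n)\,ds .
\end{equation}
If $H$ is replaced by $G$, the same formula holds up to $o(1)$, with $(X_n,\phi_n)$ in place of $(X,\psi_n)$ and $n^{-1}([ns_1]+\dots+[ns_i])$ in place of $t_i$. Indeed, $\log(1+c\lambda nV_n)=(1+o(1))\lambda V_n$ uniformly, a relative error $o(1)$ in $a\ge0$ changes $e^{-a}$ by $o(1)$, and the $j-1$ summands that are counted twice are $O(\delta_n)$.

By \eqref{32}, the two operator products differ by $o(1)$. For almost every $s$, the times $t_i$ are almost surely continuity points of both limit pairs. Passing to the limit, we find that $EM_s(Y,A)$ and $EM_s(Y',A')$ have the same Laplace transform in $s$. They are right-continuous in $s$, so they coincide. These expectations determine the finite-dimensional distributions, and the two laws are equal.
\end{proof}

We end this section with a standard observation.

\begin{lem}\label{l3}
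Let $F_k\ge0$ be $\Fc_{k+1}$-measurable. Suppose that $v_k=E[F_k|\Fc_k]\le\delta$ and $E[F_k^2|\Fc_k]\le\delta v_k$. Then, as $\delta\to0$, uniformly over such sequences,
$$
\sup_j\Bigl|\exp\Bigl(-\sum_{k<j}F_k\Bigr)-\exp\Bigl(-\sum_{k<j}v_k\Bigr)\Bigr|\to0\quad\text{in probability.}
$$
\end{lem}

\begin{proof}
Stop the martingale $\sum_{k<j}(F_k-v_k)$ when $\sum_{k<j}v_k$ first exceeds $\delta^{-1/2}$. Its second moment is at most $\delta(\delta^{-1/2}+\delta)$. By Doob's inequality, with high probability the two sums are uniformly close until that time. Afterwards both are large.
\end{proof}

\begin{rem}
The functionals in \cite{KK} have non-negative summands $F_n$ that depend on a fixed number $\ell$ of consecutive positions. Apply Lemma \ref{l3} to each residue class of $k$ modulo $\ell$. It follows that Theorem \ref{t1} holds for such functionals when $\sup F_n\to0$, with $V_n(x)$ the expectation of $F_n$ given that the first position is $x$. Compare \cite[Proposition 1]{KK}.
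\end{rem}

\section{Non-negative functionals of a random walk}

In this section the step $\xi$ has zero mean and finite covariance $\Lambda$, and its support generates the group $\Z^d$. The walk may be periodic.

\begin{thm}\label{t2}
Let $V_n:\Z^d\to[0,\infty]$ and $x_n\in\Z^d$ be arbitrary, and let $S_0=B_0=x_n$. Assume that either $d\le2$ or $\sup V_n\to0$. Then the processes
$$
\Bigl(\frac{S_{[nt]}-x_n}{\sqrt n},\ \sum_{k\le nt}V_n(S_k)\Bigr)_{t\ge0}\qquad\text{and}\qquad
\Bigl(\frac{B_{nt}-x_n}{\sqrt n},\ \int_0^{nt}V_n(B_s^*)\,ds\Bigr)_{t\ge0}
$$
are asymptotically equivalent in $\DD\times\Ab$. The values of their second components at $t=1$ are asymptotically equivalent in $[0,\infty]$.
\end{thm}

\begin{proof}
After translating $V_n$, we may assume $x_n=0$. First let $\sup V_n\to0$. If the walk is strongly aperiodic, the first assertion follows from Example \ref{e1}, Donsker's theorem and Theorem \ref{t1}, applied to the functions $x\mapsto V_n((\sqrt n\,x)^*)$.

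For a general walk, let $S'$ be the lazy walk that stays at $S_k$ for a time $\tau_k$, where the $\tau_k$ are independent geometric variables with mean $2$. This walk is strongly aperiodic and has covariance $\Lambda/2$. Apply the case already proved to $S'$, with $2n$ in place of $n$ and $V_n/2$ in place of $V_n$. The Brownian functional then has the same law as before. By Lemma \ref{l3}, the sums $\sum_kV_n(S_k)\tau_k/2$ can be replaced by $\sum_kV_n(S_k)$. By the law of large numbers, the remaining time change tends to the identity locally uniformly, and so it is negligible in $\DD\times\Ab$.

Now let $d\le2$ and let $V_n$ be arbitrary. Fix $\delta,\eps>0$. The functionals of the walk defined by $V_n$ and by $V_n\wedge\delta$ coincide until the first visit to a site where $V_n>\delta$. By recurrence, the number of returns to that site during the next $\eps n$ steps tends to infinity in probability. After these steps both functionals are large. Hence the $\varrho$-distance between them tends to zero in probability.

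The same argument applies to $B$, because the time it spends in a unit cube up to time $\eps n$ tends to infinity in probability, uniformly over starting points in the closed cube. We can therefore replace $V_n$ by $V_n\wedge\delta_n$, with $\delta_n\to0$ slowly, on both sides. This proves the first assertion.

For the second assertion it is enough to show that every limit point $A$ of the Brownian functionals $\psi_n$ is almost surely continuous at $t=1$. By the last step we may assume that each $V_n$ is bounded. Let $T^n_t$ be the Feynman--Kac semigroup associated with $\psi_n$. It is a self-adjoint contraction semigroup in $L^2(\R^d)$, so its operator norms satisfy $\|T^n_s-T^n_{s'}\|\le|s-s'|/\min(s,s')$. For $h\in C_c(\R^d)$ and $t>1/2$,
$$
E\bigl[e^{-\psi_n(t)}h(B_{nt}/\sqrt n)\bigr]=\int\rho_n\,T^n_{t-1/2}h\,dx,
$$
where the killed density $\rho_n$ at time $1/2$ satisfies $0\le\rho_n\le p_{1/2}$. These functions of $t$ are thus equicontinuous at $t=1$. Letting $h\uparrow1$, we see that the same holds for $Ee^{-\psi_n(t)}$. Hence $Ee^{-A(t)}$ is continuous at $1$, and by monotonicity so is $A$, almost surely.
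\end{proof}

\begin{cor}\label{c1}
{\rm(a)} For every $\eps>0$ there is $\delta>0$, depending only on $\eps$ and the law of $\xi$, with the following property. For all $V:\Z^d\to[0,\delta]$, $x\in\Z^d$ and $n\in\N\cup\{\infty\}$, the $P_x$-laws of $\sum_{k\le n}V(S_k)$ and $\int_0^nV(B_t^*)\,dt$ on $[0,\infty]$ are within Prokhorov distance $\eps$. In particular, \eqref{11} holds.

{\rm(b)} If $d\le2$, then, as $n\to\infty$,
$$
\sup_{K\subset\Z^d}\ \sup_{x\in\Z^d}\bigl|P_x(S_k\in K\text{ for some }k\le n)-P_x(B_t^*\in K\text{ for some }t\le n)\bigr|\to0 .
$$
\end{cor}

\begin{proof}
Suppose that (a) fails along a sequence $(V_j,x_j,n_j)$ with $\sup V_j\to0$. By monotone convergence we may take the $n_j$ finite. Along a subsequence on which $n_j$ is bounded, both functionals tend to zero. Along a subsequence on which $n_j\to\infty$, Theorem \ref{t2} applies. Either case gives a contradiction.

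For (b), apply Theorem \ref{t2} to arbitrary $x_n$ and to functions $V_n$ equal to $\infty$ on arbitrary sets $K_n$ and to $0$ elsewhere. Almost surely, if $B$ meets a union of unit cubes by time $n$, then it spends a positive time there before time $n$.
\end{proof}

\begin{rem}
The assumptions of Theorem \ref{t2} cannot be dropped. Convergence of the first components already requires zero mean and covariance $\Lambda$. If $d\ge3$, $x_n=0$ and $V_n$ is the indicator of the origin, then the functional of the walk has an integer-valued limit and the Brownian functional does not.
\end{rem}

\begin{rem}
For $d\ge4$, finite variance does not imply the Brownian asymptotics of the Green function of $S$; see \cite{U2}. Lemma \ref{l2} avoids this obstacle because it compares only bounded potentials. Taking $V=\delta1_K$ and $n=\infty$ in \eqref{11}, and letting $\delta\to0$, we see that $K$ is visited infinitely often with the same probability as $B^*$ spends infinite time in $K$. This is a form of Uchiyama's theorem \cite{U1}.
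\end{rem}

\section{Signed functionals of a random walk}

From now on $S$ is a strongly aperiodic walk as in Example \ref{e1}. We take $B_0=\sqrt n\,\Xi$ and $S_0=B_0^*$, where $\Xi$ has a density and is independent of the increments. For arbitrary real functions $F_n$ put
$$
\Phi_n=\sum_{k=0}^{n-1}F_n(k,S_k,S_{k+1}).
$$
With $F=F_n(k,x,x+\xi)$, define the following functions of $(k,x)$:
$$
a_n=EF,\qquad\Gamma_n=\Var F,\qquad b_n=\Lambda^{-1}E[\xi F],\qquad c_n=(\Gamma_n-b_n\cdot\Lambda b_n)^{1/2}.
$$
The quantity under the root is the variance of $F-b_n\cdot\xi$, so it is non-negative. Let $B'$ be an independent standard Brownian motion on the line. The \emph{accompanying functional} of $F_n$ is
$$
\Psi_n=\int_0^na_n([t],B_t^*)\,dt+\int_0^nb_n([t],B_t^*)\cdot dB_t+\int_0^nc_n([t],B_t^*)\,dB'_t .
$$

\begin{thm}\label{t3}
Assume that
\begin{enumerate}
\item $\delta_n:=\sup|F_n|\to0$;
\item $\sum_{k<n}\Gamma_n(k,S_k)$ is bounded in probability;
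\item $\sum_{k<n}a_n(k,S_k)^2\to0$ in probability.
\end{enumerate}
Then $Ee^{i\lambda\Phi_n}-Ee^{i\lambda\Psi_n}\to0$ for every real $\lambda$. In particular, $\Phi_n$ converges in law if and only if $\Psi_n$ does, and the limits coincide.
\end{thm}

The coefficients need not converge or be regular, and the sum $\sum_k|a_n(k,S_k)|$ may be unbounded.

\begin{proof}
Replacing $F_n$ by $\lambda F_n$, we take $\lambda=1$. We first compare the two functionals after a small damping.

\begin{lem}\label{l4}
Let $\sup|F_n|\to0$, and let $\zeta_n(k,x)\ge0$ satisfy
\begin{equation}\label{51}
\zeta_n=o(1),\qquad\Gamma_n=O(\zeta_n),\qquad a_n^2=o(\zeta_n)
\end{equation}
uniformly in $(k,x)$. Then
$$
E\exp\Bigl(i\Phi_n-\sum_{k<n}\zeta_n(k,S_k)\Bigr)-E\exp\Bigl(i\Psi_n-\int_0^n\zeta_n([t],B_t^*)\,dt\Bigr)\to0 .
$$
\end{lem}

\begin{proof}
We drop the index $n$ and extend $a,b,c,\Gamma,\zeta$ to real arguments by means of $([t],x^*)$. Here $\|\cdot\|$ is the norm of $L^2(\R^d)$ and $\langle f,g\rangle=\int fg\,dx$. We also write
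$$
\Delta_\Lambda=\nabla\cdot\Lambda\nabla,\qquad[f]^2=\int\min(1,|\theta|^2)\,|\hat f(\theta)|^2d\theta,
$$
where $\hat f$ is the unitary Fourier transform. Constants do not depend on $n$.

\emph{Step 1: reduction to $L^2$.} At the cost of an arbitrarily small error, we can make two changes. We replace the density of $B_0$ by $n^{-d/2}f_0(x^*/\sqrt n)$ with $0\le f_0\in C_c$. We also multiply the variables under the two expectations by $g_0((B_0+S_n-S_0)/\sqrt n)$ and $g_0(B_n/\sqrt n)$ respectively, where $g_0\in C_c^\infty$ equals one on a large ball. Put
$$
f(x)=n^{-d/4}f_0(x^*/\sqrt n),\qquad g(x)=n^{-d/4}g_0(x/\sqrt n).
$$
Then $f$ is constant on the unit cubes, $\|f\|+\|g\|\le C$, and $\|\nabla g\|\to0$.

The first expectation now equals $\langle f,K_0\cdots K_{n-1}g\rangle$, where
$$
K_ku(x)=E[(1+Y)u(x+\xi)],\qquad Y=e^{iF(k,x^*,x^*+\xi)-\zeta(k,x)}-1 .
$$
The second equals $\langle f,v(0)\rangle$, where $v$ solves
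\begin{equation}\label{52}
\partial_tv+\tfrac12\Delta_\Lambda v+i\Lambda b\cdot\nabla v+(ia-\zeta-\tfrac12\Gamma)v=0,\qquad v(n)=g .
\end{equation}
Indeed, \eqref{52} is a heat equation with bounded lower order coefficients, so it has a solution in $L^2(0,n;H^2)\cap H^1(0,n;L^2)$. The representation follows from It\^o's formula for mollifications of $v$, since the densities of $B_t$ are bounded in $L^2$.

Put $F^\circ=F-a$, so that $E|F^\circ|^2=\Gamma$ and $\Lambda b=E[\xi F^\circ]$. The variable $iF-\zeta$ is uniformly $o(1)$, and its second absolute moment is $\Gamma+a^2+\zeta^2=O(\zeta)$. Taylor's formula and \eqref{51} give, uniformly in $(k,x)$,
\begin{equation}\label{53}
E|Y|^2=O(\zeta),\qquad EY=ia-\zeta-\tfrac12\Gamma+o(\zeta),\qquad E|Y-iF^\circ|^2=o(\zeta).
\end{equation}

\emph{Step 2: the Brownian side.} From \eqref{52},
$$
\frac d{dt}\|v\|^2=\|\Lambda^{1/2}(\nabla v+ibv)\|^2+\int(2\zeta+c^2)|v|^2dx .
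$$
Since $|b|^2=O(\Gamma)=O(\zeta)$, it follows that
\begin{equation}\label{54}
\int_0^n\bigl(\|\nabla v\|^2+\|\zeta^{1/2}v\|^2\bigr)dt\le C .
\end{equation}
Let $h=\partial_tv+\frac12\Delta_\Lambda v$. By \eqref{51} and \eqref{52}, $|h|\le o(1)(|\nabla v|+\zeta^{1/2}|v|)$. Expanding $\|h\|^2$ and integrating the cross term by parts, we obtain
\begin{equation}\label{55}
\int_0^n\bigl(\|\partial_tv\|^2+\tfrac14\|\Delta_\Lambda v\|^2\bigr)dt\le\int_0^n\|h\|^2dt+\tfrac12\|\Lambda^{1/2}\nabla g\|^2=o(1).
\end{equation}

\emph{Step 3: the side of the walk.} Define $r_0=f$ and $r_{k+1}(y)=E\,U_k(y)$, where
$$
U_k(y)=r_k(y-\xi)\,e^{iF(k,y^*-\xi,y^*)-\zeta(k,y-\xi)} .
$$
Then $\langle r_{k+1},u\rangle=\langle r_k,K_ku\rangle$, and each $r_k$ is constant on the unit cubes. We claim that
\begin{equation}\label{56}
\sum_{k<n}\bigl(\|\zeta^{1/2}r_k\|^2+[r_k]^2+\|r_{k+1}-r_k\|^2\bigr)\le C,
\end{equation}
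where $\zeta=\zeta(k,\cdot)$ in the $k$th term.

We have $\int E|U_k|^2dy=\|e^{-\zeta}r_k\|^2$, and $e^{-2\zeta}\le1-\zeta$ for large $n$. Hence
\begin{equation}\label{57}
\|\zeta^{1/2}r_k\|^2+\int\Var U_k(y)\,dy\le\|r_k\|^2-\|r_{k+1}\|^2 .
\end{equation}
This bounds the first part of \eqref{56}. Next, by \eqref{53},
\begin{equation}\label{58}
\int E|U_k(y)-r_k(y-\xi)|^2dy\le C\|\zeta^{1/2}r_k\|^2 .
\end{equation}
By \eqref{57} and \eqref{58}, the quantities
$$
\int\Var r_k(y-\xi)\,dy=\int(1-|\chi|^2)|\hat r_k|^2d\theta
$$
have a bounded sum. Strong aperiodicity gives $\sum_j|e^{i\theta_j}-1|^2\le C(1-|\chi(\theta)|^2)$. So $\sum_k\sum_j\|r_k(\cdot+e_j)-r_k\|^2\le C$, where the $e_j$ are the coordinate vectors. As $r_k$ is constant on cubes,
$$
\|r_k(\cdot+se_j)-r_k\|^2=s\|r_k(\cdot+e_j)-r_k\|^2,\qquad0\le s\le1 .
$$
Integrating over $s$ and using $\int_0^1|e^{is\theta_j}-1|^2ds\ge C^{-1}\min(1,\theta_j^2)$, we get $\sum_k[r_k]^2\le C$. Finally, \eqref{58} and the bound $|1-\chi(\theta)|\le C\min(1,|\theta|)$ give $\|r_{k+1}-r_k\|\le C\|\zeta^{1/2}r_k\|+C[r_k]$. This proves \eqref{56}.

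\emph{Step 4: replacement.} The difference to be estimated is
$$
\langle r_n,v(n)\rangle-\langle r_0,v(0)\rangle
=\sum_{k<n}\int_k^{k+1}\Bigl(\langle r_k,\partial_tv+K_kv-v\rangle+\langle r_{k+1}-r_k,\,v(k+1)-v\rangle\Bigr)dt,
$$
where $v=v(t)$. Since $\|v(k+1)-v(t)\|^2\le\int_k^{k+1}\|\partial_sv\|^2ds$, the second terms contribute $o(1)$ by \eqref{55} and \eqref{56}.

Put $Dv(x)=v(x+\xi)-v(x)$. By \eqref{52}, $\partial_tv+K_kv-v=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=E\,Dv-\tfrac12\Delta_\Lambda v,& I_2&=(EY-ia+\zeta+\tfrac12\Gamma)\,v,\\
I_3&=E[(Y-iF^\circ)\,Dv],& I_4&=iE[F^\circ(Dv-\xi\cdot\nabla v)].
\end{align*}
We have $\int E|Dv|^2dx\le C\|\nabla v\|^2$. So \eqref{53} gives
$$
|\langle r_k,I_2+I_3\rangle|\le o(1)\,\|\zeta^{1/2}r_k\|\bigl(\|\zeta^{1/2}v\|+\|\nabla v\|\bigr).
$$
Because $\xi$ is centered and has finite variance, the functions
$$
\chi(\theta)-1+\tfrac12\theta\cdot\Lambda\theta\qquad\text{and}\qquad E|e^{i\theta\cdot\xi}-1-i\theta\cdot\xi|^2
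$$
are $O(|\theta|^2)$ on $\R^d$ and $o(|\theta|^2)$ at the origin. By Plancherel's theorem, for every $\eps>0$,
$$
|\langle r_k,I_1+I_4\rangle|\le C\bigl([r_k]+\|\zeta^{1/2}r_k\|\bigr)\bigl(\eps\|\nabla v\|+C_\eps\|\Delta_\Lambda v\|\bigr).
$$
We integrate over $t$, sum over $k$, and apply the Cauchy--Schwarz inequality with \eqref{54}--\eqref{56}. The difference is at most $C\eps+o(1)$, and $\eps$ is arbitrary.
\end{proof}

We return to the theorem. By conditions 1 and 3 we can choose $M_n\to\infty$ so slowly that $M_n\delta_n^2\to0$ and $M_n\sum_ka_n(k,S_k)^2\to0$ in probability. For a fixed $\eta>0$, the functions $\zeta_n=\eta\Gamma_n+M_na_n^2$ satisfy \eqref{51}. Put $\Theta_n=\sum_{k<n}\zeta_n(k,S_k)$.

Removing the damping changes the expectation for the walk by at most $1-Ee^{-\Theta_n}$. It changes the Brownian expectation by at most $1-E\exp(-\int_0^n\zeta_n([t],B_t^*)\,dt)$. This equals $1-Ee^{-\Theta_n}+o(1)$, by Lemma \ref{l4} applied to the zero functional and the same $\zeta_n$. Therefore
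$$
\limsup_n|Ee^{i\Phi_n}-Ee^{i\Psi_n}|\le2\limsup_n\bigl(1-Ee^{-\Theta_n}\bigr).
$$
By condition 2, the right side tends to zero as $\eta\to0$.
\end{proof}

If $F_n$ does not depend on $S_{k+1}$, then $a_n=F_n$ and $b_n$, $c_n$ vanish. This gives an invariance principle of Lindeberg's type.

\begin{cor}\label{c2}
Let $V_n(k,x)$ be real functions such that $\sup|V_n|\to0$ and $\sum_{k<n}V_n(k,S_k)^2\to0$ in probability. Then, for every real $\lambda$,
$$
E\exp\Bigl(i\lambda\sum_{k<n}V_n(k,S_k)\Bigr)-E\exp\Bigl(i\lambda\int_0^nV_n([t],B_t^*)\,dt\Bigr)\to0 .
$$
\end{cor}

\begin{rem}
The coefficients $a_n,b_n$ are linear in $F_n$, and $c_n^2$ is quadratic. By the Cram\'er--Wold device, Theorem \ref{t3} therefore extends to vector-valued $F_n$, with $B'$ multidimensional and $c_n$ the square root of the covariance matrix of the residual. As $F_n$ may depend on $k$, this covers the joint laws of partial sums at several times.

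The theorem also holds for $S_0=B_0=0$ if $F_n(k,\cdot,\cdot)=0$ for $k<\eps n$, with $\eps>0$ fixed. Indeed, in the notation of Example \ref{e1}, the laws of $Z_{[\eps n]}/\sqrt n$ and $B_{[\eps n]}/\sqrt n$ converge in total variation to the same Gaussian law. For signed functionals we make no claim about the initial part of a path started from a point.
\end{rem}

\section{Invariance principle under a condition on block sums}

The sum of squares in Corollary \ref{c2} cannot be allowed to be merely bounded.

\begin{ex}\label{e3}
Let $d=1$ and $V_n(k,x)=n^{-1/2}(-1)^x$. Then $(-1)^{S_k}$ is a two-state Markov chain with one-step correlation $\chi(\pi)\in(-1,1)$. So $\sum_{k<n}V_n(k,S_k)$ is asymptotically normal with variance $(1+\chi(\pi))/(1-\chi(\pi))$. This number is not determined by the variance of $\xi$.
\end{ex}

The same effect appears in the second order limit theorems of Dobrushin and Kesten \cite{Do,Ke}. We now show that, under one condition on block sums, the characteristic of the functional provides the required correction.

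Extend $F_n(k,\cdot,\cdot)$ by zero outside $0\le k<n$. For $t\in\Z$ put $\Phi_n(t)=\sum_{0\le k<t}F_n(k,S_k,S_{k+1})$, and let
$$
f_n^{k,l}(x)=E[\Phi_n(l)-\Phi_n(k)\mid S_k=x]
$$
be the characteristic. For $m_n\in\N$ define
$$
u_n(k,x)=\frac1{m_n}\sum_{j=0}^{m_n-1}f_n^{k,k+j}(x),\qquad
\tilde F_n(k,x,y)=F_n(k,x,y)+u_n(k+1,y)-u_n(k,x).
$$

\begin{thm}\label{t4}
Suppose that $m_n\to\infty$, that $m_n\sup|F_n|\to0$, and that
\begin{equation}\label{61}
\frac1{m_n}\sum_{t\ge1}\bigl(\Phi_n(t)-\Phi_n(t-m_n)\bigr)^2\quad\text{is bounded in probability.}
\end{equation}
Let $\tilde\Psi_n$ be the accompanying functional of $\tilde F_n$. Then $Ee^{i\lambda\Phi_n}-Ee^{i\lambda\tilde\Psi_n}\to0$ for every real $\lambda$.
\end{thm}

\begin{proof}
We drop the index $n$ and write $\delta=\sup|F|$. Since $|u|\le m\delta\to0$, the functionals defined by $F$ and $\tilde F$ differ by $o(1)$, and $\sup|\tilde F|\to0$. It remains to check conditions 2 and 3 of Theorem \ref{t3} for $\tilde F$.

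Let $\mathsf E_k$ be the conditional expectation given $S_0,\dots,S_k$, with $\mathsf E_k=\mathsf E_0$ for $k<0$. Then $\Phi(k)+u(k,S_k)=m^{-1}\sum_{t=k}^{k+m-1}\mathsf E_k\Phi(t)$. Taking increments gives
$$
\tilde F(k,S_k,S_{k+1})=\frac1m\,\mathsf E_k\bigl[\Phi(k+m)-\Phi(k)\bigr]+\frac1m\sum_{t=k+1}^{k+m}(\mathsf E_{k+1}-\mathsf E_k)\Phi(t).
$$
The first term is $\tilde a(k,S_k)$, and the second is a martingale difference. Put
$$
J_t=(\Phi(t)-\Phi(t-m))^2,\qquad
N_t=\mathsf E_{t-m}J_t+\sum_{k=t-m}^{t-1}\mathsf E_k\bigl[((\mathsf E_{k+1}-\mathsf E_k)\Phi(t))^2\bigr].
$$
By Jensen's inequality,
\begin{equation}\label{62}
m\sum_{k<n}\tilde a(k,S_k)^2+\sum_{k<n}\tilde\Gamma(k,S_k)\le\frac1m\sum_{t\ge1}N_t .
\end{equation}
By orthogonality of martingale differences, $\mathsf E_{t-m}N_t\le2\mathsf E_{t-m}J_t$.

Let $\tau$ be the first $t$ with $m^{-1}\sum_{s\le t}J_s>R$. The event $\{\tau>t-m\}$ is determined at time $t-m$, and $J_t\le(m\delta)^2$. Hence
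$$
E\,\frac1m\sum_{t\ge1}N_t1_{\{\tau>t-m\}}\le2E\,\frac1m\sum_{1\le t<\tau+m}J_t\le2R+2(m\delta)^2 .
$$
So the right side of \eqref{62} exceeds $R^2$ with probability at most $P(\tau<\infty)+2R^{-2}(R+(m\delta)^2)$. By \eqref{61}, this is uniformly small for large $R$. Since $m\to\infty$, inequality \eqref{62} gives both conditions.
\end{proof}

Condition \eqref{61} says that the quadratic variation of the functional, computed along blocks of slowly growing length, stays bounded. Suppose that $\sup|F_n|\to0$ and that $m_n$ grows slowly enough. Then \eqref{61} holds in each of the following cases.
\begin{enumerate}
\item $F_n\ge0$ and $\Phi_n$ is tight. The expression in \eqref{61} is at most $m_n\sup F_n\cdot\Phi_n$.
\item $\sum_kF_n(k,S_k,S_{k+1})^2\to0$ in probability. The expression is at most $m_n$ times this sum.
\item The functional is that of Example \ref{e3}. The expression has bounded expectation.
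\end{enumerate}
Thus, for a diffuse starting point, Theorem \ref{t4} treats occupation times, oscillating functionals and functionals of central limit type by one formula.

\begin{thebibliography}{99}
\bibitem{BK} R.F. Bass, D. Khoshnevisan, \emph{Local times on curves and uniform invariance principles}, Probab. Theory Related Fields 92 (1992), 465--492.
\bibitem{BDM} J. Baxter, G. Dal Maso, U. Mosco, \emph{Stopping times and $\Gamma$-convergence}, Trans. Amer. Math. Soc. 303 (1987), 1--38.
\bibitem{BPP} I. Benjamini, R. Pemantle, Y. Peres, \emph{Martin capacity for Markov chains}, Ann. Probab. 23 (1995), 1332--1346.
\bibitem{Bor} A.N. Borodin, \emph{On the asymptotic behavior of local times of recurrent random walks with finite variance}, Theory Probab. Appl. 26 (1981), 758--772.
\bibitem{BI} A.N. Borodin, I.A. Ibragimov, \emph{Limit Theorems for Functionals of Random Walks}, Proc. Steklov Inst. Math. 195, 1995.
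\bibitem{Do} R.L. Dobrushin, \emph{Two limit theorems for the simplest random walk on a line}, Uspekhi Mat. Nauk 10 (1955), no. 3, 139--146.
\bibitem{Dyn} E.B. Dynkin, \emph{Markov Processes}, Springer, 1965.
\bibitem{GL} E. Gobet, C. Labart, \emph{Sharp estimates for the convergence of the density of the Euler scheme in small time}, Electron. Commun. Probab. 13 (2008), 352--363.
\bibitem{JS} J. Jacod, A.N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{KK} Yu.N. Kartashov, A.M. Kulik, \emph{Invariance principle for additive functionals of Markov chains}, arXiv preprint, April 2007.
\bibitem{Ke} H. Kesten, \emph{Occupation times for Markov and semi-Markov chains}, Trans. Amer. Math. Soc. 103 (1962), 82--112.
\bibitem{Ku} A.M. Kulik, \emph{Malliavin calculus for difference approximations of multidimensional diffusions: truncated local limit theorem}, Ukrainian Math. J. 60 (2008).
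\bibitem{No} R. Noda, \emph{Convergence of space-time occupation measures of stochastic processes and its application to collisions}, arXiv preprint, 2025.
\bibitem{OTU} T. Ooi, K. Tsuchida, T. Uemura, \emph{Classification and metrization of classes of smooth measures}, arXiv:2605.05864.
\bibitem{SS} A.V. Skorokhod, N.P. Slobodenyuk, \emph{Limit Theorems for Random Walks}, Naukova Dumka, Kiev, 1970.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.
\bibitem{U1} K. Uchiyama, \emph{Wiener's test for random walks with mean zero and finite variance}, Ann. Probab. 26 (1998), 368--376.
\bibitem{U2} K. Uchiyama, \emph{Green's functions for random walks on $\Z^N$}, Proc. London Math. Soc. 77 (1998), 215--240.
\bibitem{Xu} Z. Xu, \emph{Homeomorphism of the Revuz correspondence under Dynkin class assumptions}, arXiv:2606.26496.
\end{thebibliography}

\end{document}
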